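# A Littlewood–Richardson rule for hybrid Grothendieck polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hybrid Grothendieck polynomials of Guo, Kang and Liu interpolate between stable and dual stable Grothendieck polynomials. We prove a manifestly positive Littlewood–Richardson rule for their two-parameter version. It expands every skew shape, and hence every product, as a finite sum over straight shapes. Its two extreme cases are the rules for the K-theory and the K-homology of Grassmannians. For arbitrary row parameters, we obtain a Jacobi–Trudi formula and show that the family is closed under Hall duality. We also prove the basis conjecture of Guo, Kang and Liu, in a corrected form, and their conjectural Stembridge equality.

## 1. Introduction

Two families of symmetric functions govern the K-theoretic Schubert calculus of Grassmannians. Stable Grothendieck polynomials, which Buch [6] described by set-valued tableaux, compute K-theory. Their duals, which Lam and Pylyavskyy [17] described by reverse plane partitions, compute K-homology. Each family has a positive Littlewood–Richardson rule [6, 18, 19].

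Guo, Kang and Liu [11] placed both families inside a single one. They asked whether it is a basis, how it multiplies, and whether it has determinantal formulas. Later work established Schur positivity inequalities [12] and Demazure crystals [16]. The main purpose of this paper is to determine the multiplication completely.

A *set-valued reverse plane partition* (SVRPP) of shape $\lambda/\mu$ assigns a nonempty finite set of positive integers to each box, so that $\max A\le\min B$ whenever $B$ is directly right of or directly below $A$. Its weight is the product of the following factors:

- $x_k$ for each column containing $k$;
- $t_i$ for each box of row $i$ whose maximum equals the minimum of the box below it;
- $w_i^{|A|-1}$ for each set $A$ in row $i$.

The *hybrid Grothendieck polynomial* $G_{\lambda/\mu}(\mathbf x;\mathbf t;\mathbf w)$ is the sum of these weights. Setting $\mathbf t=0$ or $\mathbf w=0$ gives the refined polynomials of [7] and [8], respectively. Throughout, we write
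$$H_{\lambda/\mu}=G_{\lambda/\mu}(\mathbf x;\mathbf t;\mathbf w)\big|_{t_i=\alpha,\ w_i=\beta},\qquad z=1+\alpha\beta .$$

Our first result answers [11, Problem 6.3]. For $p>q\ge 0$, put
$$\psi_{q,p}(v)=\frac{v\,(v+t_{q+1})\cdots(v+t_{p-1})}{(1-w_{q+1}v)\cdots(1-w_pv)} .$$
Set $\psi_{q,q}=1$, and $\psi_{q,p}=0$ for $p<q$. For a Laurent series $f(v)$, let $\{f\}$ be obtained by replacing each $v^k$ with the elementary symmetric function $e_k(\mathbf x)$, where $e_k=0$ for $k<0$.

**Theorem 1.1.** *For any skew shape $\lambda/\mu$ and any $c\ge\lambda_1$,*
$$G_{\lambda/\mu}(\mathbf x;\mathbf t;\mathbf w)=\det\Big(\big\{v^{\,j-i}\,\psi_{\mu'_j,\lambda'_i}(v)\big\}\Big)_{i,j=1}^{c}.$$

For $\mathbf w=0$, this is the formula of Kim [15] and Amanov–Yeliussizov [3]. For determinants in the case $\mathbf t=0$, see [13].

Our second and main result is the Littlewood–Richardson rule. A *set-valued tableau* is an SVRPP whose columns increase strictly. Let $\mathrm{ex}(T)$ be its number of entries minus its number of boxes. We read the entries row by row from top to bottom, each row from right to left, and each box in decreasing order.

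The leftmost $j$ in a row is called a *tail*. Tails may be underlined, and other entries may not. The *rank* of an entry $j$ is one more than the number of non-underlined $j$'s read before it.

**Definition 1.2.** A *hybrid LR tableau* is a set-valued tableau, with some tails underlined, such that for every $j\ge1$:

- **(B)** an entry $j+1$ of rank $r$ is preceded by at least $r$ non-underlined $j$'s;
- **(L)** the last $j$ to be read is not underlined.

We attach the following statistics to such a tableau $T$.

- $\mathrm{un}(T)$ is the number of underlined entries.
- $\mathrm{cont}(T)=(\nu_1,\nu_2,\dots)$, where $\nu_j$ counts the non-underlined $j$'s. By (B), this is a partition.
- A tail $j$ is *locked* if the box directly below it contains a $j+1$ of the same rank. Otherwise it is *free*. Let $\mathrm{free}(T)$ be the number of free tails.
- $d(T)=\mathrm{free}(T)-\mathrm{cor}(\nu)$, where $\nu=\mathrm{cont}(T)$ and $\mathrm{cor}(\nu)=\#\{j:\nu_j>\nu_{j+1}\}$.

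If $\nu_j>\nu_{j+1}$, then the last $j$ has larger rank than every $j+1$, so it is free. Hence $d(T)\ge0$.

**Theorem 1.3.** *For any skew shape $\lambda/\mu$,*
$$H_{\lambda/\mu}=\sum_T\frac{(-\alpha)^{\mathrm{un}(T)}\,\beta^{\mathrm{ex}(T)}}{(1+\alpha\beta)^{d(T)}}\;H_{\mathrm{cont}(T)},$$
*where $T$ runs over the finitely many hybrid LR tableaux of shape $\lambda/\mu$.*

Every summand has nonnegative coefficients as a power series in $-\alpha$ and $\beta$, so there is no cancellation. The product $H_\lambda H_\mu$ is the polynomial of the skew shape in which $\lambda$ is placed strictly northeast of $\mu$. Thus Theorem 1.3 computes all products.

For example, take two boxes in different rows and columns. Listing the upper box first, the hybrid LR tableaux are $1\,|\,1$, $\ \underline1\,|\,1$, $\ 1\,|\,2$ and $1\,|\,12$. Each has $d(T)=1$, so
$$H_{(1)}^2=\frac{H_{(2)}-\alpha H_{(1)}+H_{(1,1)}+\beta H_{(2,1)}}{1+\alpha\beta}.$$

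Theorem 1.3 has the following specializations.

- $\alpha=0$: no entry is underlined, and we obtain Buch's rule [6] in row-reading form.
- $\beta=0$: every box has one entry. Regard an underlined $j$ and the next $j$ as belonging to the same gene. We obtain the ballot genomic tableaux of Pechenik and Yong [19].
- $\alpha=\beta=0$: we obtain the classical Littlewood–Richardson rule.

**Corollary 1.4.** *The $H_\lambda$ span a bialgebra over $\mathbb Z[\alpha,\beta,z^{-1}]$. The structure constants of both the product and the coproduct lie in $\mathbb N[-\alpha,\beta,z^{-1}]$.*

A closed Pieri formula, requested in [11, Problem 6.2], is given in Corollary 3.3. The positivity does not extend to unequal row parameters; see Section 6.1.

Our third result concerns the basis conjecture [11, Conjecture 6.1]. Let $\langle\,,\rangle$ denote the Hall inner product.

**Theorem 1.5.**

1. *For partitions $\lambda$ and $\mu$,*
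$$\big\langle G_\lambda(\mathbf x;\mathbf t;\mathbf w),\,G_\mu(\mathbf x;-\mathbf w;-\mathbf t)\big\rangle=\delta_{\lambda\mu}\prod_{i:\ \lambda_i>\lambda_{i+1}}\frac1{1+t_iw_i}.$$
2. *Every symmetric power series over $\mathbb Z[[\mathbf t,\mathbf w]]$ is uniquely a possibly infinite sum $\sum_\lambda c_\lambda G_\lambda(\mathbf x;\mathbf t;\mathbf w)$ with $c_\lambda\in\mathbb Z[[\mathbf t,\mathbf w]]$. The same holds for the $H_\lambda$ over $\mathbb Z[[\alpha,\beta]]$.*
3. *Over $\mathbb Q(\alpha,\beta)$, the $H_\lambda$ are linearly independent and span a dense subring of the degree completion of the ring of symmetric functions.*

Over $\mathbb Q(\alpha,\beta)$, density cannot be strengthened to the existence of convergent expansions; see Remark 4.1.

Finally, we prove [11, Conjecture 6.9]. Let $\delta_m=(m,m-1,\dots,1)$.

**Theorem 1.6.** *There is a continuous involutive automorphism $\tau$ of the algebra of symmetric power series over $\mathbb Z[[\alpha,\beta]]$ such that $\tau(H_{\lambda/\mu})=H_{\lambda'/\mu'}$ for every skew shape. Moreover,*
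$$H_{\delta_m/\rho}=H_{\delta_m/\rho'}\qquad\text{for all }\rho\subseteq\delta_m .$$

For $\alpha=0$ or $\beta=0$, the involution is due to Yeliussizov [21], and the equality was proved by Abney-McPeek, An and Ng [1].

We comment on related work. Let $\omega$ be the usual involution on symmetric functions. By Corollary 2.3, $\omega G_\lambda$ is, up to normalization and a change of parameters, a stable spin Hall–Littlewood function at $q=0$ [4, 5]. From this viewpoint, Theorem 1.5(1) is a relative of the orthogonality relations in [4]. Gunna, Wheeler and Zinn-Justin expressed the structure constants of spin Hall–Littlewood functions through a lattice model [9]. They also studied a $q$-family containing both kinds of Grothendieck polynomials [10]. To our knowledge, the tableau rule above and its positivity are new.

Our proof follows the first-violation strategy of Stembridge [20], which Ikeda and Shimazaki [14] carried to K-theory. When $\alpha\beta\ne0$, some violating terms no longer cancel. They recombine with valid terms, and this produces the locked tails.

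Theorems 1.1, 1.3, 1.5 and 1.6 are proved in Sections 2, 3, 4 and 5, respectively. Section 6 discusses what remains open.

## 2. Proof of Theorem 1.1

### 2.1 A determinant with a variable symbol

We work with formal power series in all variables other than $v$, with coefficients in $\mathbb Z[v,v^{-1}]$. In this ring $v+t$ and $1-wv$ are invertible. Let $\mathrm{CT}$ denote the coefficient of $v^0$. A series is *nonpositive* if it contains no positive power of $v$. A *symbol* is a nonpositive series $E$ with $\mathrm{CT}(E)=1$.

Let $t_0$ be an auxiliary parameter, and put
$$\phi_p=\prod_{k=1}^p\frac{v+t_{k-1}}{1-w_kv},\qquad \chi_p=w_p\phi_p+\phi_{p-1}.$$
Dividing $(1-w_pv)\phi_p=(v+t_{p-1})\phi_{p-1}$ by $v$ gives
$$v^{-1}\phi_p=\chi_p+t_{p-1}v^{-1}\phi_{p-1}.\tag{2.1}$$

Fix $\mu$ and $c$. Define an alternating multilinear form by
$$[f_1,\dots,f_c]=\det\left(\mathrm{CT}\,\frac{v^{\,j+1}f_i}{(v+t_{\mu'_j})\,\phi_{\mu'_j}}\right)_{i,j=1}^c .$$
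For $\lambda\supseteq\mu$ with $\lambda_1\le c$ and a symbol $E$, let
$$D_{\lambda/\mu}(E)=\big[Ev^{-1}\phi_{\lambda'_1},\ \dots,\ Ev^{-c}\phi_{\lambda'_c}\big].$$
We will use one observation repeatedly. The series $v\phi_p/((v+t_q)\phi_q)$ equals $\psi_{q,p}$ if $p>q$, is nonpositive if $p\le q$, and is a symbol if $p=q$.

**Lemma 2.1.**

1. *Suppose that for some $i$ we have $f_i=v^{-i-1}\phi_{\mu'_i}\,g_i$, and $f_k=v^{-k}\phi_{p_k}g_k$ with $p_k\le\mu'_i$ for all $k>i$. If $g_i,\dots,g_c$ are nonpositive, then $[f_1,\dots,f_c]=0$.*
2. *$D_{\lambda/\mu}(1)=\delta_{\lambda\mu}$.*
3. *$D_{\lambda/\mu}\big(\sum_k e_kv^{-k}\big)$ equals the determinant in Theorem 1.1.*

*Proof.* (1) The entries in rows $i,\dots,c$ and columns $1,\dots,i$ are constant terms of series containing only negative powers of $v$. This is a zero block of size $(c-i+1)\times i$.

(2) If $\lambda=\mu$, the matrix is upper unitriangular. Otherwise, choose $i$ with $\lambda'_i>\mu'_i$. The entries in rows $1,\dots,i$ and columns $i,\dots,c$ are constant terms of series containing only positive powers of $v$, so they vanish.

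(3) The two matrices agree, except possibly at positions $(i,j)$ with $i<j$ and $\lambda'_i=\mu'_j$. For such a position we have $\lambda'_i=\mu'_i$. Both matrices then vanish in rows $>i$ and columns $\le i$, so the entry at $(i,j)$ does not affect the determinant. ∎

### 2.2 Three evaluations

For variables $y_1,\dots,y_n$, define
$$F_{\lambda/\mu}(y_1,\dots,y_n)=\sum_T\beta^{\mathrm{ex}(T)}\prod_{\text{tails }j}\frac{y_j-\alpha}{z}\prod_{\text{other entries }j}y_j,\tag{2.2}$$
summed over the set-valued tableaux of shape $\lambda/\mu$ with entries at most $n$.

**Proposition 2.2.**

(a) *$D_{\lambda/\mu}\big(\prod_{k\le n}(1+x_k/v)\big)=G_{\lambda/\mu}(x_1,\dots,x_n;\mathbf t;\mathbf w)$.*

(b) *$D_{\lambda/\mu}\big(\prod_{k\le n}(1-x_k/v)^{-1}\big)$ is the generating function of the SVRPPs with strictly increasing rows and entries at most $n$, weighted as follows. A set $A$ in row $i$ contributes $w_i^{|A|-1}$. A letter $k$ occupying exactly rows $q+1,\dots,p$ of a column contributes $\psi_{q,p}(x_k)$.*

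(c) *If $t_i=\alpha$ for all $i\ge0$ and $w_i=\beta$ for all $i\geq 1$, then*
$$D_{\lambda/\mu}\Big(\prod_{k\le n}\frac{v+y_k}{v+\alpha}\Big)=F_{\lambda/\mu}(y_1,\dots,y_n).$$

*Proof.* We use induction on $n$, starting from Lemma 2.1(2). Write the symbol as $EB$, where $B$ is its $n$th factor.

Given a filling, let $\nu/\mu$ be the set of boxes containing an entry smaller than $n$. Consider column $i$, and put $P=\lambda'_i$. If $n$ does not occur in this column, then $\nu'_i=P$. Otherwise $n$ occupies rows $p,\dots,P$ for some $p$. The box in row $p$ either also contains smaller entries, giving $\nu'_i=p$ and a factor $w_p$, or it does not, giving $\nu'_i=p-1$. These alternatives are the two terms of $\chi_p$.

It therefore suffices to expand $D_{\lambda/\mu}(EB)$ in the determinants $D_{\nu/\mu}(E)$, and to check that the permitted values of $p$ occur with the correct weights. We put $\lambda'_{c+1}=\nu'_{c+1}=0$.

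(a) The permitted values are $p>m=\max(\mu'_i,\nu'_{i+1})$. Expand the rows of the determinant in the order $i=c,\dots,1$, so that $\nu'_{i+1}$ is known when row $i$ is treated. Iterating (2.1) gives
$$\Big(1+\frac{x_n}{v}\Big)\phi_P=\phi_P+x_n\sum_{p=m+1}^Pt_p\cdots t_{P-1}\,\chi_p+x_n\,t_m\cdots t_{P-1}\,v^{-1}\phi_m.\tag{2.3}$$
The last term contributes nothing. If $i<c$ and $m=\nu'_{i+1}$, it makes rows $i$ and $i+1$ proportional. Otherwise $m=\mu'_i$, and Lemma 2.1(1) applies. The remaining terms have the required weights.

(b) Now the permitted values are $p>m=\max(\mu'_i,\lambda'_{i+1})$. Expand the rows in the order $i=1,\dots,c$. Put $x=x_n$ and $Y_p=xv^{-1}B\phi_p$, so that $B\phi_p=\phi_p+Y_p$. Multiplying (2.1) by $xB$ and solving for $Y_p$ gives
$$Y_p=\frac{x}{1-w_px}\,\chi_p+\frac{x+t_{p-1}}{1-w_px}\,Y_{p-1}.$$
Hence $B\phi_P$ equals
$$\phi_P+\sum_{p=m+1}^P\psi_{p-1,P}(x)\,\chi_p$$
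plus a scalar multiple of $v^{-1}B\phi_m$. This last term either makes row $i$ proportional to the unexpanded row $i+1$, or is removed by Lemma 2.1(1).

(c) The letter $n$ can occupy only the bottom box of a column. That box must lie in $\lambda/\mu$, and its right neighbor, if there is one, must be $\{n\}$.

For $i=1,\dots,c-1$ in turn, add $\alpha$ times row $i+1$ to row $i$ whenever $\lambda'_i=\lambda'_{i+1}$. In these rows, $B$ is replaced by $B(1+\alpha/v)=1+y_n/v$. Now expand the rows in the order $i=c,\dots,1$.

In a modified row, use (2.3) with $y_n$ in place of $x_n$. Here $m\in\{P-1,P\}$. We obtain $\phi_P+y_n\chi_P$ when $n$ is permitted, and $\phi_P$ otherwise.

In an unmodified row, $B=1+(y_n-\alpha)/(v+\alpha)$. If $P=\mu'_i$, the second summand is removed by Lemma 2.1(1). If $P>\mu'_i$, the identity $\chi_P=z\phi_P/(v+\alpha)$ gives
$$B\phi_P=\phi_P+\frac{y_n-\alpha}{z}\,\chi_P .$$

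Thus, in each row of the tableau that contains $n$, one occurrence has weight $(y_n-\alpha)/z$ and the others have weight $y_n$. This agrees with (2.2). ∎

*Proof of Theorem 1.1.* Combine Proposition 2.2(a) with Lemma 2.1(3), and let $n\to\infty$. ∎

Since $\omega e_k=h_k$, part (b) is a tableau formula for $\omega G_{\lambda/\mu}(\mathbf x;\mathbf t;\mathbf w)$. It extends the two-parameter formula of [11] to all parameters. We also obtain a Weyl type formula.

**Corollary 2.3.** *For $n\ge\lambda_1$,*
$$(\omega G_\lambda)(x_1,\dots,x_n;\mathbf t;\mathbf w)=\frac{\det\big(x_k^{\,n-i}\,\psi_{0,\lambda'_i}(x_k)\big)_{i,k=1}^n}{\prod_{k<l}(x_k-x_l)}.$$

*Proof.* Apply $\omega$ to Theorem 1.1 with $c=n$. Put $\Delta_k=\prod_{l\ne k}(x_k-x_l)$. For $r>-n$ we have $h_r=\sum_k x_k^{r+n-1}/\Delta_k$. The matrix therefore factors as $\big(x_k^{n-i}\psi_{0,\lambda'_i}(x_k)\big)_{i,k}\cdot\big(x_k^{j-1}/\Delta_k\big)_{k,j}$. The case $\lambda=\emptyset$ determines the determinant of the second factor. ∎

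## 3. Proof of Theorem 1.3

### 3.1 Reduction to a polynomial identity

Define a continuous $\mathbb Z[[\alpha,\beta]]$-algebra homomorphism $\Theta_n$ on symmetric power series by
$$\sum_k\Theta_n(e_k)\,v^{-k}=\prod_{j=1}^n\frac{v+y_j}{v+\alpha}.$$
By Theorem 1.1 and Proposition 2.2(c), we have $\Theta_n(H_\theta)=F_\theta$ for every skew shape $\theta$. In particular, $F_\theta$ is symmetric in $y_1,\dots,y_n$.

Modulo $\alpha$, the map $\Theta_n$ is restriction to $n$ variables. Considering the lowest power of $\alpha$, we see that a series killed by $\Theta_n$ for all large $n$ is zero. It thus suffices to prove Theorem 1.3 with $F$ in place of $H$, for all large $n$.

Put $\xi_j=(y_j-\alpha)/(1+\beta y_j)$. For a rational function $f$, define
$$\Psi(f)=\prod_{i<j}(\xi_i-\xi_j)^{-1}\sum_{u\in S_n}\mathrm{sgn}(u)\,u\Big(f\prod_j\xi_j^{\,n-j}\Big),$$
where $S_n$ permutes the $y_j$. Then $\Psi(f)=f$ for symmetric $f$, and
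$$\Psi(f)=0\quad\text{if }\xi_jf\text{ is symmetric in }y_j,y_{j+1}.\tag{3.1}$$

### 3.2 A lemma on two letters

**Lemma 3.1.** *Let $\theta$ be a skew shape with a box $b$ such that every other box lies weakly below and strictly left of $b$. Let $Z$ and $Z'$ be the parts of $F_\theta(y_1,y_2)$ coming from the tableaux with $2\in T(b)$ and with $T(b)=\{2\}$, respectively. Then $\xi_1Z$ and $\xi_1(1+\beta y_1)Z'$ are symmetric in $y_1,y_2$.*

*Proof.* Adjoin a box to the right of $b$, obtaining a skew shape $\theta^+$. If $2\in T(b)$, the new box is $\{2\}$ and contributes $y_2$. If $T(b)=\{1\}$, its three possible fillings together contribute
$$s=y_1+(1+\beta y_1)\frac{y_2-\alpha}{z}=\frac{y_1+y_2+\beta y_1y_2-\alpha}{z},$$
which is symmetric. Thus $F_{\theta^+}=y_2Z+s(F_\theta-Z)$, and so
$$sF_\theta-F_{\theta^+}=(s-y_2)Z=\frac{(1+\beta y_1)(1+\beta y_2)}{z}\,\xi_1Z .$$
The left side is symmetric, which proves the first assertion.

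Next adjoin a box above $b$, obtaining a skew shape $\theta^\uparrow$. The new box must be $\{1\}$, and $b$ must be $\{2\}$. Hence $zF_{\theta^\uparrow}=(y_1-\alpha)Z'=\xi_1(1+\beta y_1)Z'$, which proves the second assertion. ∎

### 3.3 Straightening one entry at a time

Call an underlined set-valued tableau *ballot* if it satisfies (B), but not necessarily (L). The statistics $\mathrm{un}$, $\mathrm{cont}$ and $\mathrm{free}$ are defined as before.

**Proposition 3.2.** *We have*
$$F_{\lambda/\mu}=\sum_T(-\alpha)^{\mathrm{un}(T)}\beta^{\mathrm{ex}(T)}z^{-\mathrm{free}(T)}\,\Psi\big(\mathbf y^{\mathrm{cont}(T)}\big),$$
*where $T$ runs over the ballot tableaux of shape $\lambda/\mu$ with entries at most $n$.*

*Proof.* Fix $k\ge0$, and call the first $k$ entries of a tableau *read*. A *$k$-partial tableau* is a set-valued tableau in which only read tails may be underlined and every read entry satisfies (B). Its weight is $\beta^{\mathrm{ex}(T)}$ times one factor for each entry $j$:

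| entry $j$ | factor |
|---|---|
| not a tail | $y_j$ |
| unread tail | $(y_j-\alpha)/z$ |
| underlined tail | $-\alpha/z$ |
| tail locked by a read entry | $y_j$ |
| any other read tail | $y_j/z$ |

No $j$ is read between a tail $j$ and a $j+1$ directly below it. So by (B), a tail locked by a read entry is never underlined.

Let $S_k$ be the sum of these weights. Then $S_0=F_{\lambda/\mu}=\Psi(S_0)$, and for large $k$ the series $\Psi(S_k)$ is the right side of the proposition. We show that $\Psi(S_k)=\Psi(S_{k+1})$.

Tableaux with no unread entry contribute equally to both sums. For any other $k$-partial tableau, let $e$ be the first unread entry. Suppose that $e$ is the letter $j+1$, where $j\ge0$, and lies in the box $b$. Let $\eta_i$ count the read, non-underlined $i$'s. Then $\eta$ is a partition, and $e$ has rank $\eta_{j+1}+1$. We first record two facts for $j\ge1$.

*Fact 1. If the box above $b$ contains $j$, then the rank of that $j$ is at least the rank of $e$.*

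Just before the $j$'s of the upper row are read, the non-underlined $j$'s are at least as numerous as the non-underlined $(j+1)$'s. No further $j+1$ is read in that row. Each $j+1$ to the right of $e$ in its row has a $j$ directly above it. These $j$'s are not tails, and they precede the $j$ above $b$. The inequality follows.

*Fact 2. The unread letters $j$ and $j+1$ can be varied as in Lemma 3.1.*

Let $\theta$ be the set of boxes containing an unread $j$ or $j+1$. The set of all boxes containing $j$ or $j+1$ is convex in the componentwise order. The set $\theta$ is its part lying weakly below and weakly left of $b$. Hence $\theta$ is a skew shape. Since $j+1\in T(b)$, no box below $b$ belongs to $\theta$, so the pair $(\theta,b)$ is as in Lemma 3.1.

Group together the $k$-partial tableaux having the same read entries and underlines, the same $e$, the same $\theta$, and the same entries other than $j,j+1$. Within a group, only the filling of $\theta$ by $j$ and $j+1$ varies, and the factors of all other entries are constant. This filling can be any set-valued tableau with $j+1$ in $b$, subject to one restriction: a box lying below a read $j$ cannot contain $j$. The restriction concerns only the row of $b$. If it applies to any box of that row, then the box above $b$ contains $j$.

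We now distinguish three cases.

**Case 1.** *The box above $b$ contains a tail $j$ of the same rank $r$ as $e$.*

Adding or removing the underline on this tail gives another $k$-partial tableau. Indeed, no $j$ is read between the tail and $e$, so no rank changes. Also, the $(j+1)$'s read in between have rank at most $r-1$, so they still satisfy (B). The two choices together contribute $(y_j-\alpha)/z$. The other read $j$'s and $(j+1)$'s contribute a scalar multiple of $(y_jy_{j+1})^{r-1}$.

Since this $j$ is a tail, the restriction in Fact 2 says exactly that $b$ does not contain $j$. The two corresponding groups therefore have total weight
$$\frac{y_j-\alpha}{z}\,M\,Z'(y_j,y_{j+1}),$$
with $M$ symmetric in $y_j,y_{j+1}$. Now
$$\frac{y_j-\alpha}{z}=y_j-\frac{\alpha}{z}(1+\beta y_j).$$
By Lemma 3.1 and (3.1), $\Psi$ kills $(1+\beta y_j)MZ'$. We may therefore keep only the non-underlined version, with its factor $y_j/z$ replaced by $y_j$. This is the factor of a tail locked by $e$, and $e$ now satisfies (B).

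**Case 2.** *Case 1 does not hold, $j\ge1$, and $\eta_j=\eta_{j+1}$.*

Here $e$ violates (B). We claim that the box above $b$ does not contain $j$. Otherwise, by Fact 1, that $j$ has rank at least $\eta_j+1$. This forces it to be underlined and to have rank exactly $\eta_j+1$, which is Case 1.

So the restriction in Fact 2 is empty. The group has total weight $MZ(y_j,y_{j+1})$, with $M$ symmetric in $y_j,y_{j+1}$. By Lemma 3.1 and (3.1), it is killed by $\Psi$.

**Case 3.** *Neither of the previous cases holds.*

Then $e$ satisfies (B) and locks no tail. We leave the term unchanged.

Finally, in each surviving term where $e$ is a tail, split its factor $(y_{j+1}-\alpha)/z$ into $y_{j+1}/z$ and $-\alpha/z$, according to whether $e$ is underlined. Every $(k+1)$-partial tableau with at least $k+1$ entries arises exactly once, with its prescribed weight. Hence $\Psi(S_k)=\Psi(S_{k+1})$. ∎

### 3.4 Completion of the proof

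*Proof of Theorem 1.3.* By (B), the entries in row $i$ of a ballot tableau are at most $i$. So there are finitely many ballot tableaux, and we may take $n$ larger than all their entries.

In a ballot tableau, remove the underline from the last occurrence of each letter. This changes no rank, and hence changes no lock. The result is a hybrid LR tableau.

Conversely, let $T$ be a hybrid LR tableau of content $\nu$. Its last $j$ has rank $\nu_j$, and the largest rank of a $j+1$ is $\nu_{j+1}$. So the last $j$ can be underlined without violating (B) exactly when $\nu_j>\nu_{j+1}$. These choices are independent for different $j$. Proposition 3.2 therefore becomes
$$F_{\lambda/\mu}=\sum_T(-\alpha)^{\mathrm{un}(T)}\beta^{\mathrm{ex}(T)}z^{-\mathrm{free}(T)}\,\Phi_{\mathrm{cont}(T)},\qquad \Phi_\nu=\sum_\eta(-\alpha)^{|\nu/\eta|}\,\Psi(\mathbf y^\eta).\tag{3.2}$$
Here $T$ runs over hybrid LR tableaux, and $\eta$ runs over the partitions obtained from $\nu$ by deleting a set of corners.

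Apply (3.2) to a straight shape $\nu$. The entries of row $j$ are at least $j$ by column strictness, and at most $j$ by (B). Thus there is exactly one hybrid LR tableau, with $\{j\}$ in every box of row $j$. Its tail in row $j$ is locked exactly when $\nu_j=\nu_{j+1}$. Hence $F_\nu=z^{-\mathrm{cor}(\nu)}\Phi_\nu$.

Substituting this into (3.2) proves the rule for $F$. By Section 3.1, it holds for $H$. ∎

*Proof of Corollary 1.4.* The assertion on products is Theorem 1.3. For the coproduct, split an SVRPP into its entries from a smaller alphabet and its entries from a larger one. Let $\nu$ be the set of boxes containing a small entry. The boxes containing both kinds form a set $\nu/\eta$ of corners of $\nu$. Therefore
$$H_\lambda(\mathbf x,\mathbf x')=\sum_{\nu,\eta}\beta^{|\nu/\eta|}\,H_\nu(\mathbf x)\,H_{\lambda/\eta}(\mathbf x').$$
Now apply Theorem 1.3 to $H_{\lambda/\eta}$. ∎

**Corollary 3.3.** *For $k\ge1$, the coefficient of $H_\nu$ in $H_\lambda H_{(k)}$ vanishes unless $\nu/\lambda$ is a horizontal strip, possibly empty. In that case it equals*
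$$\sum_{C\subseteq\{j:\ \lambda_j>\nu_{j+1}\}}\binom{g-1}{o}(-\alpha)^{|C|}\,\beta^{o}\,z^{\mathrm{cor}(\nu)-\mathrm{cor}(\lambda)-g},$$
*where $g=|C\cup\{j:\nu_j>\lambda_j\}|$ and $o=|\nu/\lambda|+|C|-k$. Terms with $o<0$ are omitted.*

*Proof.* Place $\lambda$ northeast of a row of $k$ boxes. As above, row $j$ of $\lambda$ is filled with $\{j\}$. Let $C$ be the set of rows of $\lambda$ whose tail is underlined, and let $c_j$ be $1$ or $0$ according to whether $j\in C$.

The last row contains $\nu_j-\lambda_j+c_j$ entries $j$, and (B) says that $\nu_{j+1}\le\lambda_j-c_j$. This row has $g$ distinct letters. It is determined by choosing which $o$ of the $g-1$ pairs of successive letters share a box. Finally, $\mathrm{free}(T)=\mathrm{cor}(\lambda)+g$. ∎

## 4. Proof of Theorem 1.5

(1) Take $n\ge\lambda_1,\mu_1$, and write $v^{n-i}\psi_{0,\lambda'_i}=\sum_{k\ge0}f_{ik}v^k$. Theorem 1.1 and the Cauchy–Binet formula give
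$$G_\lambda=\sum_{\nu:\ \nu_1\le n}\det\big(f_{i,\,\nu'_j+n-j}\big)\,s_\nu .$$
Let $\psi^\vee$ be obtained from $\psi$ by the substitution $(\mathbf t,\mathbf w)\mapsto(-\mathbf w,-\mathbf t)$. By a second application of Cauchy–Binet, the required inner product is
$$\det\Big(\mathrm{CT}\ v^{\,j-i}K_{\lambda'_i,\mu'_j}\Big),\qquad K_{p,q}=\psi_{0,p}(v)\,\psi^\vee_{0,q}(1/v).$$
For $q\ge1$, we have
$$\psi^\vee_{0,q}(1/v)=\frac{(1-w_1v)\cdots(1-w_{q-1}v)}{(v+t_1)\cdots(v+t_q)}.$$
Thus $K_{p,q}$ contains only positive powers of $v$ if $p>q$, and only negative powers if $p<q$.

If $\lambda'_i>\mu'_i$ for some $i$, the matrix vanishes in rows $\le i$ and columns $\ge i$. If $\lambda'_i<\mu'_i$, it vanishes in rows $\ge i$ and columns $\le i$. In either case the determinant is zero.

If $\lambda=\mu$, the matrix is block diagonal, with one block for each column length $p$. The block for $p=0$ is an identity matrix. For $p\ge1$, we have $K_{p,p}=(1+t_p/v)^{-1}(1-w_pv)^{-1}$. The block is then $(1+t_pw_p)^{-1}$ times the matrix with entries $(-t_p)^{j-i}$ for $j\ge i$ and $w_p^{\,i-j}$ for $j<i$.

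Subtracting $w_p$ times each row from the next makes the latter matrix triangular, with diagonal $1,\ 1+t_pw_p,\dots,1+t_pw_p$. So the block has determinant $(1+t_pw_p)^{-1}$. The positive column lengths of $\lambda$ are exactly the indices $p$ with $\lambda_p>\lambda_{p+1}$, and (1) follows.

(2) A monomial of $G_\lambda$ with $\mathbf t$-degree $a$ and $\mathbf w$-degree $b$ has $\mathbf x$-degree $|\lambda|+b-a$. Give each $t_i$ degree $2$, and each $x_i$ and $w_i$ degree $1$. The monomial then has degree $|\lambda|+a+2b$. Hence $G_\lambda$ is $s_\lambda$ plus terms of higher degree, and the expansion exists and is unique degree by degree. The same argument applies to $H_\lambda$. The coefficients are given explicitly by (1).

(3) Linear independence follows from (2) after clearing denominators. The span is a ring by Theorem 1.3. By Theorem 1.1,
$$H_{(1^k)}=\{u(\alpha+zu)^{k-1}\},\qquad u=\frac{v}{1-\beta v}.$$
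So the span contains $\{u^k\}$, which is $e_k$ plus terms of higher degree. It therefore contains each $e_\lambda$ up to terms of higher degree, and is dense. ∎

**Remark 4.1.** Over $\mathbb Q(\alpha,\beta)$, the function $e_1$ is not a sum $\sum c_\lambda H_\lambda$ with finitely many terms contributing to each degree. Indeed, every $H_{(1^k)}$ has a term of degree one, so such a sum involves finitely many one-column shapes. Apply $\omega$ and restrict to one variable $x$. By Proposition 2.2(b), shapes with more than one column contribute zero. We would then express $x$ as a finite combination of rational functions that are bounded at infinity, which is impossible. This is why [11, Conjecture 6.1] has to be read as in parts (2) and (3).

## 5. Proof of Theorem 1.6

Take all $t_i=\alpha$ and all $w_i=\beta$. Put $\sigma(v)=(v+\alpha)/(1-\beta v)$, so that $\phi_p=\sigma(v)^p$. Since
$$\frac{\sigma(x)-\alpha}{z}=\frac{x}{1-\beta x},$$
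the substitution $y_k=\sigma(x_k)$ turns the weights in (2.2) into those of Proposition 2.2(b) for the transposed shape. Therefore
$$D_{\lambda/\mu}\Big(\prod_k\frac{v+\sigma(x_k)}{v+\alpha}\Big)=\omega H_{\lambda'/\mu'},\qquad D_{\lambda/\mu}\Big(\prod_k\frac{v}{v-x_k}\Big)=\omega H_{\lambda/\mu}.\tag{5.1}$$

Let $\Theta$ send $e_r$ to the coefficient of $v^{-r}$ in the first product in (5.1), taken over all $k\ge1$. Each factor is $1$ modulo $x_k$, and $\Theta(e_r)$ has order at least $r$ in $\mathbf x$ and $\alpha$. Hence $\Theta$ defines a continuous algebra endomorphism. By (5.1), the map $\tau=\omega\Theta$ sends $H_{\lambda/\mu}$ to $H_{\lambda'/\mu'}$. It is an involution by Theorem 1.5(2).

For the second assertion, we use finitely many variables. The relation $\sigma(x)(1-\beta x)=x+\alpha$ gives
$$\frac{v+\sigma(x)}{v+\alpha}=\frac{v}{v-x}\left(1-\frac{x\,\sigma(x)}{v\,\sigma(v)}\right).\tag{5.2}$$
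Let $\lambda=\delta_m$, $\mu=\rho$ and $c=m$. Row $i$ of $D_{\delta_m/\rho}(E)$ comes from
$$f_i=Ev^{-i}\sigma(v)^{m+1-i},$$
and $f_i/(v\sigma(v))=f_{i+1}$. The series $f_{m+1}=Ev^{-m-1}$ gives a zero row, because all the series whose constant terms are taken contain only negative powers of $v$.

Multiplying $E$ by the last factor in (5.2) thus subtracts $x\sigma(x)$ times row $i+1$ from row $i$ for each $i<m$, and leaves row $m$ unchanged. This does not change the determinant. So the two determinants in (5.1) are equal for the shape $\delta_m/\rho$. Since $\delta_m'=\delta_m$, we conclude that $H_{\delta_m/\rho}=H_{\delta_m/\rho'}$. ∎

## 6. Concluding remarks

### 6.1 Unequal parameters

Theorems 1.1 and 1.5 determine the structure constants for arbitrary $\mathbf t$ and $\mathbf w$, but these do not have a constant sign. Take $\mathbf w=0$. In three variables, Corollary 2.3 gives $\omega G_{(3,3)}=\prod_jx_j(x_j+t_1)$. Expanding its square shows that the coefficient of $G_{(3,3,3)}$ in $G_{(3,3)}^2$ is
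$$t_1(t_1-t_2)(t_1-t_3).$$
This takes both signs on the region where all $t_i$ are negative. It vanishes when the $t_i$ are equal.

**Problem 6.1.** Find a geometric explanation of the positivity in Theorem 1.3.

### 6.2 Coincidences

We have not solved [11, Problem 6.8], which asks for all pairs of skew shapes with the same $H$. The entries in Theorem 1.1 show that $H$ is unchanged by a rotation through $180^\circ$, and Theorem 1.6 supplies the staircase coincidences. For ribbons, the case $\beta=0$ already admits only rotations [2]. We propose the following answer.

**Conjecture 6.2.** Two connected skew shapes have the same polynomial $H$ if and only if they are related by translations, rotations through $180^\circ$, and moves $\delta_m/\rho\leftrightarrow\delta_m/\rho'$.

## References

1. F. Abney-McPeek, S. An and J. S. Ng, The Stembridge equality for skew stable Grothendieck polynomials and skew dual stable Grothendieck polynomials, *Algebr. Comb.* 5 (2022).
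2. E. Alwaise et al., Coincidences among skew stable and dual stable Grothendieck polynomials, *Involve* 11 (2018).
3. A. Amanov and D. Yeliussizov, Determinantal formulas for dual Grothendieck polynomials, *Proc. Amer. Math. Soc.* 150 (2022).
4. A. Borodin and L. Petrov, Higher spin six vertex model and symmetric rational functions, *Selecta Math.* 24 (2018).
5. A. Borodin and M. Wheeler, Spin $q$-Whittaker polynomials, *Adv. Math.* 376 (2021).
6. A. S. Buch, A Littlewood–Richardson rule for the K-theory of Grassmannians, *Acta Math.* 189 (2002).
7. M. Chan and N. Pflueger, Combinatorial relations on skew Schur and skew stable Grothendieck polynomials, *Algebr. Comb.* 4 (2021).
8. P. Galashin, D. Grinberg and G. Liu, Refined dual stable Grothendieck polynomials and generalized Bender–Knuth involutions, *Electron. J. Combin.* 23 (2016).
9. A. Gunna, M. Wheeler and P. Zinn-Justin, Structure constants for spin Hall–Littlewood functions, preprint, 2025.
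10. A. Gunna, M. Wheeler and P. Zinn-Justin, Inhomogeneous $q$-Whittaker polynomials I: duality and expansions, preprint, 2025.
11. P. L. Guo, M. Kang and J. Liu, Hybrid Grothendieck polynomials, arXiv:2505.19072.
12. P. L. Guo, M. Kang and J. Liu, A Lam–Postnikov–Pylyavskyy inequality for hybrid Grothendieck polynomials, arXiv:2607.03116.
13. B.-H. Hwang, J. Jang, J. S. Kim, M. Song and U-K. Song, Refined canonical stable Grothendieck polynomials and their duals, Part 2, arXiv:2404.02483.
14. T. Ikeda and T. Shimazaki, A proof of K-theoretic Littlewood–Richardson rules by Bender–Knuth-type involutions, *Math. Res. Lett.* 21 (2014).
15. J. S. Kim, Jacobi–Trudi formula for refined dual stable Grothendieck polynomials, arXiv:2003.00540.
16. S. Kundu, Demazure crystals for flagged set-valued reverse plane partitions, arXiv:2609.18151.
17. T. Lam and P. Pylyavskyy, Combinatorial Hopf algebras and K-homology of Grassmannians, *Int. Math. Res. Not.* (2007).
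18. H. Li, J. Morse and P. Shields, Structure constants for K-theory of Grassmannians, revisited, arXiv:1601.04509.
19. O. Pechenik and A. Yong, Genomic tableaux, arXiv:1603.08490.
20. J. R. Stembridge, A concise proof of the Littlewood–Richardson rule, *Electron. J. Combin.* 9 (2002).
21. D. Yeliussizov, Duality and deformations of stable Grothendieck polynomials, *J. Algebraic Combin.* 45 (2017).
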